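# Disjoint pools are optimal: exact limits of estimation by group testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** How accurately can a prevalence, or a prevalence curve, be estimated from $T$ group tests, if pools may overlap, individuals may be retested, and each pool may depend on earlier results? We prove that the Fisher information matrix of every such design is dominated by that of a design with disjoint pools and no more tests. The inequality is non-asymptotic and holds for arbitrary individual prevalences. We deduce the minimax risk of nonparametric group testing regression over all designs, including its exact constant. Two rounds of homogeneous pools attain it. We also determine the cost of pooling without seeing the covariates, and the sharp number of tests needed to count positives approximately. The domination theorem survives a false-positive rate of 10%, but fails at every positive false-negative rate.

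## 1. Introduction

A group test reports whether a pool of specimens contains a positive one. We study how best to spend a budget of tests when the goal is estimation.

### Previous results

*Prevalence.* The best size for disjoint pools has been known since Thompson [15]. Sobel and Elashoff [13] and Chen and Swallow [2] analysed particular retesting schemes and found little gain. Hardwick, Page and Stout [10] studied sequential choices of new pools. Huang, Huang, Shedden and Wong [11] developed optimal design theory within the class of disjoint pools. To my knowledge, optimality among all designs was not known even for a single prevalence.

*Regression.* Vansteelandt, Goetghebeur and Verstraeten [17] showed the benefit of pooling individuals with similar covariates in parametric models. For the nonparametric problem, write the prevalence curve as $p=\delta f$, with $f$ twice differentiable. Suppose $N$ specimens are split into $T$ pools and $N\delta=O(T)$.

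- With random pools, the estimator of Delaigle and Meister [4] estimates $f$ with squared error of order $(T\delta)^{-4/5}$; see [3, §3.4].
- With homogeneous pools, Delaigle and Hall [3] obtain the unpooled rate $(N\delta)^{-4/5}$.

When tests are scarce, so that $N\delta/T\to\infty$, the lower bound in [3] concerns only that paper's partition of the specimens. Exact minimax constants are known for independent observations [12, 5], but that theory does not cover overlapping pools or retesting.

*Counting.* To estimate the number of positives with relative error $\varepsilon$ and failure probability $\eta$, $O(\varepsilon^{-2}\log(1/\eta))$ tests suffice once its order of magnitude is known [6]. The corresponding adaptive lower bound of Bshouty et al. [1] is $\Omega(\varepsilon^{-1}\log(1/\eta))$.

### What is new

Theorem 1 reduces optimal design over all adaptive schemes to optimal design over disjoint pools, in every smooth regression model. Theorems 3 and 4 give the resulting nonparametric theory. Theorem 5 closes the gap for counting and finds the constant. Theorem 6 treats imperfect tests.

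## 2. Results

### 2.1 Domination by disjoint pools

Let $Y_1,\dots,Y_N$ be independent Bernoulli variables with means $p_i\in(0,1)$. Call $\lambda_i=-\log(1-p_i)$ the *load* of individual $i$. For a set $A$ put
$$\lambda_A=\sum_{i\in A}\lambda_i,\qquad q_A=e^{-\lambda_A},\qquad p_A=1-q_A .$$
A test on $A$ returns $\max_{i\in A}Y_i$.

A *design* is a finite decision tree of tests. It may depend on a random seed, independent of $Y$, whose law does not involve the parameter. The data are the seed and the test results. Let $\tau$ be the number of tests performed, and let $\mathcal I$ be the Fisher information matrix for $\lambda=(\lambda_i)$.

For $m\in\mathbb Z_{\ge0}^N\setminus\{0\}$, consider a pool of new individuals, $m_i$ of whom have prevalence $p_i$. One test on it has information
$$J_m=\frac{mm^{\top}}{e^{m\cdot\lambda}-1}.$$
Information adds over disjoint pools. Write $J_A$ for $J_{\mathbf 1_A}$, and $\preceq$ for the positive semidefinite order.

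**Theorem 1.** *For every design and every $\lambda$, there are finitely many weights $\xi(m)\ge0$ such that*
$$\mathcal I\preceq\sum_m\xi(m)J_m,\qquad \sum_m\xi(m)\le E\tau .$$

As usual in locally optimal design, the weights depend on $\lambda$ and need not be integers. The budget counts tests, and the dominating design may use more specimens. By the chain rule, the theorem applies to every smooth parametrization of the $p_i$.

Define
$$g(a)=\frac{a^2}{e^a-1},\qquad v_k(p)=\frac{(1-p)^2\{(1-p)^{-k}-1\}}{k^2},\qquad v(p)=\min_{k\ge1}v_k(p).$$
The function $g$ has its maximum $c_*=0.6476\ldots$ at $a_*=1.5936\ldots$.

**Corollary 2.**

(a) *If all $p_i$ equal $p$, the information about $p$ is at most $E\tau/v(p)$. Disjoint pools of the best size attain this bound.*

(b) *Theorem 1 holds with homogeneous pools $m=ke_i$ only, if the budget is multiplied by $c_*/\min_i\max_k g(k\lambda_i)$. This factor is below $1.004$ when all $p_i\le0.2$.*

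(c) *Suppose there are only $N=kT$ specimens, each of load $\lambda$, and $1.15\le k\lambda\le a_*$. Then partitioning them into $T$ equal pools maximizes the information about $p$ among all designs with $E\tau\le T$.*

### 2.2 Nonparametric regression

Let $(X_i,Y_i)$, $i\le N$, be i.i.d. Assume $X_i$ has a density $\varrho\ge\varrho_0>0$ on $[0,1]$. As in [3], let
$$P(Y_i=1\mid X_i=x)=\delta f(x).$$
The scale $\delta\in(0,1]$ is known and may vary with $T$. A design may use all the covariates and makes at most $T$ tests.

Fix $0<b<B<1$, an integer $s\ge1$, and $Q>0$. Let $H^s$ be the periodic Sobolev space and $\|\cdot\|$ the $L^2[0,1]$ norm. Fix $f_0\in H^s$ with $b<f_0<B$, and put
$$\mathcal F=\{f\in H^s:\ b\le f\le B,\ \|(f-f_0)^{(s)}\|^2\le Q\}.$$
Set $\sigma(y)=\sqrt{v(\delta y)}/\delta$ and
$$R_T(f)=\{(2s+1)Q\}^{\frac1{2s+1}}\left\{\frac{s}{\pi(s+1)T}\Big(\int_0^1\sigma(f(x))\,dx\Big)^2\right\}^{\frac{2s}{2s+1}}.$$

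**Theorem 3.** *There is $C_0=C_0(b,B,\varrho_0)$ such that, as $T\to\infty$ with $N\delta\ge C_0T$,*
$$\inf_{\text{design},\,\hat f}\ \sup_{f\in\mathcal F}\ \frac{E_f\|\hat f-f\|^2}{R_T(f)}\longrightarrow1 .$$
*The limit is attained by two rounds of disjoint homogeneous pools, without knowledge of $f_0$. The lower bound holds for every $N$, and also when $f$ is restricted to any fixed sup-norm neighbourhood of $f_0$.*

The optimal design places tests with density proportional to $\sigma(f(x))$. For a rare trait, this means pools of size about $1.59/p(x)$, placed with density proportional to $p(x)$.

Call a design *blind* if its pools are chosen without the covariates. The estimator still sees them.

**Theorem 4.** *Let $f_0$ be constant. Uniformly in $N,T,\delta$, the minimax risk over $\mathcal F$ is of order $n^{-2s/(2s+1)}$ as $n\to\infty$, where*
$$n=\min\{N\delta,\ T\}\ \text{ for all designs},\qquad n=\min\Big\{N\delta,\ \frac{T}{\log(2/\delta)}\Big\}\ \text{ for blind designs}.$$

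Thus blindness costs a factor of order $\log(2/\delta)$ in tests. The random-pool estimator of [4] pays a factor $1/\delta$.

### 2.3 Counting and imperfect tests

Suppose the positive set is non-random, with unknown size $d\in[D,2D]$. Let $T^*$ be the least $T$ for which some design with at most $T$ tests achieves $P(|\hat d-d|>\varepsilon d)\le\eta$ for every such set.

**Theorem 5.** *If $\varepsilon,\eta\to0$, $D/N\to0$ and $D\varepsilon^2/\log(1/\eta)\to\infty$, then*
$$T^*\sim\frac{2}{c_*}\,\frac{\log(1/\eta)}{\varepsilon^2}.$$

Finally, allow tests with known sensitivity $\mathrm{Se}$ and specificity $\mathrm{Sp}$. Errors are independent given $Y$, and the error rates do not depend on pool size.

**Theorem 6.**

(a) *If $\mathrm{Se}=1$ and $\mathrm{Sp}\ge0.9$, Theorem 1 holds with $J_m$ replaced by the information $mm^\top/(e^{m\cdot\lambda}/\mathrm{Sp}-1)$ of an imperfect test.*

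(b) *If $\mathrm{Se}<1$ and $\mathrm{Se}+\mathrm{Sp}>1$, then at every sufficiently small common prevalence some adaptive design with two tests has more information than any two disjoint pools.*

## 3. Proof of Theorem 1 and Corollary 2

We refine the design by revealing extra information, so that the likelihood factorizes. A potential function then bounds the total information.

We use the formula
$$g'(a)=\frac a{e^a-1}\Big(2-\frac a{1-e^{-a}}\Big).$$
Both factors decrease and the first is positive. So $g$ is unimodal, and it is concave on $(0,a_*]$. From $a\le2\sinh(a/2)$ and the values $g(1),g(2)$ we also get
$$g(a)\le1-e^{-a}\quad(a>0),\qquad g(a)>\tfrac12\quad(1\le a\le2).\tag{1}$$

Both $\mathcal I$ and $E\tau$ are averages over the seed, so we fix the seed.

### Step 1: the refinement

Maintain a set $\mathcal C$ of *cleared* individuals and a family of nonempty *blocks*. These sets are all disjoint. Each block is labelled *primary* or *secondary*. All other individuals are *free*, and initially everyone is free.

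When the design requests a test on $S$, run the following round.

1. Go through the blocks $A$ that meet $S$, in a fixed order. For each, ask whether $A\cap S$ contains a positive.
   - If no, clear $A\cap S$, replace $A$ by $A\setminus S$ with the same label, and continue.
   - If yes, replace $A$ by the secondary block $A\cap S$, free $A\setminus S$, and end the round.
2. If the round has not ended, let $F$ be the free part of $S$. If $F\ne\emptyset$, ask whether it contains a positive. If yes, make $F$ a primary block. If no, clear it.

The test on $S$ is positive exactly when some answer in the round is yes. So the answers determine the original data, and their information matrix $\mathcal I^*$ satisfies $\mathcal I\preceq\mathcal I^*$. Each round adds at most one block.

After any sequence of answers, the set of vectors $Y$ that produce that sequence is exactly
$$\{Y=0\text{ on }\mathcal C,\ \text{and every block contains a positive}\}.\tag{2}$$
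This follows by induction. The one point to notice is that a positive in $A\cap S$ makes the condition on $A$ redundant. That observation underlies the nested procedures of Sobel and Groll [14].

By (2), the blocks and the free individuals are conditionally independent given the answers so far. The final log-likelihood is
$$\ell=-\lambda_{\mathcal C}+\sum_{\text{blocks }A}\log(1-e^{-\lambda_A}).\tag{3}$$
Its negative Hessian is $\sum_A q_Ap_A^{-2}\mathbf 1_A\mathbf 1_A^\top=\sum_AJ_A/p_A$. Put
$$\mu_1(A)=\frac{P(A\text{ is a final primary block})}{p_A},\qquad \mu_2(A)=\frac{P(A\text{ is a final secondary block})}{p_A}.$$
Taking expectations gives
$$\mathcal I^*=\sum_A\{\mu_1(A)+\mu_2(A)\}J_A.\tag{4}$$

### Step 2: the potential

We claim that
$$\sum_A\mu_1(A)+\sum_A2p_A\,\mu_2(A)\le E\tau.\tag{5}$$
The left side is the expected final value of
$$\Phi=\sum_{A\text{ primary}}\frac1{p_A}+2\,\#\{\text{secondary blocks}\}.$$

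Call an answer *terminal* if it is a yes in part 1 of a round, or either answer in part 2. We show that, for each question, the conditional expected increase of $\Phi$ is at most the conditional probability of a terminal answer.

- **A free set $F$.** The expected increase is $p_F/p_F=1$, and the answer is always terminal.
- **A secondary block.** The potential does not change.
- **A primary block $A\subseteq S$.** The answer is yes, and the increase is $2-1/p_A\le1$.
- **A primary block $A\not\subseteq S$.** The answer is yes with probability $y=p_{A\cap S}/p_A$, and no with probability $q_{A\cap S}\,p_{A\setminus S}/p_A$. The expected increase is
$$2y+\frac{q_{A\cap S}\,p_{A\setminus S}}{p_A}\cdot\frac1{p_{A\setminus S}}-\frac1{p_A}=y.$$

Each round has at most one terminal answer, and $\Phi$ starts at zero. Summing over the nodes of the refined tree, weighted by their probabilities, proves (5).

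### Step 3: replacing secondary blocks

Let $k_A=\lceil1/\lambda_A\rceil$. Then
$$J_A\preceq2p_A\,J_{k_A\mathbf 1_A}.\tag{6}$$
Indeed, (6) is equivalent to $g(\lambda_A)\le2p_A\,g(k_A\lambda_A)$. If $\lambda_A\ge1$, then $k_A=1$ and $2p_A>1$. Otherwise $k_A\lambda_A\in[1,2]$, and (1) applies.

For each $A$, give weight $\mu_1(A)$ to $\mathbf 1_A$ and weight $2p_A\mu_2(A)$ to $k_A\mathbf 1_A$. Then (4)–(6) prove Theorem 1, even with $\mathcal I^*$ in place of $\mathcal I$. ∎

### Proof of Corollary 2

(a) A pool of size $k$ has information $1/v_k(p)$ about $p$. Apply Theorem 1.

(b) With $a=m\cdot\lambda$, the Cauchy–Schwarz inequality gives
$$J_m\preceq g(a)\sum_i\frac{m_i\lambda_i}{a}\,\frac{e_ie_i^\top}{\lambda_i^2}.$$
The weights $m_i\lambda_i/a$ sum to one, and $J_{ke_i}=g(k\lambda_i)e_ie_i^\top/\lambda_i^2$. This gives the stated factor. If $p_i\le0.2$, some multiple of $\lambda_i$ lies in $[1.48,1.71]$, where $g>0.6455$.

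(c) Put $\mu=\mu_1+\mu_2$. The score in (3) has mean zero, so $P(i\in\mathcal C)=\sum_{A\ni i}\mu(A)q_A$. Adding the probability that $i$ lies in a block gives $\sum_{A\ni i}\mu(A)\le1$. Hence $\sum_A\mu(A)\lambda_A\le N\lambda$.

Let $\alpha+\beta a$ be the tangent to $g$ at $x=k\lambda$. Then $\alpha,\beta\ge0$ and $g(a)\le\alpha+\beta a$ for all $a>0$. As a function of $x$, the quantity $2\alpha+\beta$ has derivative $(1-2x)g''(x)\ge0$ on $[1.15,a_*]$, and it equals $1.005\ldots$ at $x=1.15$. So (1) also gives $g(a)\le2\alpha(1-e^{-a})+\beta a$.

Use the first bound for primary blocks and the second for secondary blocks. By (4) and (5), the information about $\log\lambda$ is at most
$$\sum_A\mu(A)g(\lambda_A)\le\alpha T+\beta N\lambda=Tg(k\lambda).\qquad∎$$

## 4. Proof of Theorem 3

Implied constants never depend on $\delta$, $N$ or $T$.

### 4.1 Preliminaries

With $\lambda=-\log(1-p)$ we have $1/v_k(p)=g(k\lambda)/\{\lambda(1-p)\}^2$. So the best $k$ is the floor or the ceiling of $a_*/\lambda$. For $p=\delta y$ with $y\in[b,B]$, it satisfies $k\delta\asymp1$.

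For $k\delta\asymp1$, consider $G_k(y)=(1-\delta y)^k$ on $[b/2,(1+B)/2]$. It is bounded away from 0 and 1, with $|G_k'|\asymp1$ and $G_k''=O(1)$. Moreover
$$v_k(\delta y)/\delta^2=G_k(y)\{1-G_k(y)\}/G_k'(y)^2 .$$
Hence these functions, and $\sigma$, are uniformly Lipschitz on $[b,B]$ and bounded away from zero and infinity.

Following Pinsker [12], for $V>0$ define $W$ and $R$ by
$$2WV\int_0^1t^s(1-t^s)\,dt=\frac Q{(2\pi W)^{2s}},\qquad R=2WV\int_0^1(1-t^s)\,dt.\tag{7}$$
If $V=(\int\sigma(f))^2/T$, direct calculation gives $R=R_T(f)$ and $W\asymp T^{1/(2s+1)}$.

### 4.2 Lower bound

We may assume $b\le\hat f\le B$. Fix a small $\eta>0$. We let $T\to\infty$ first and $\eta\to0$ afterwards.

**The prior.** Divide $[0,1]$ into $L=L(\eta)$ equal intervals $\Delta_l$, on each of which $f_0$ varies by at most $\eta$. Let $\sigma_l$ be the value of $\sigma(f_0)$ at the midpoint of $\Delta_l$, and let $\bar\sigma=L^{-1}\sum_l\sigma_l$. Use (7) with $V=\bar\sigma^2/T$. Then $R=(1+O(\eta))R_T(f_0)$.

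For each $l$, and each multiple $j$ of $L$ with $\eta W\le j<W$, take the two functions
$$\sqrt{2L}\cos(2\pi jx)\mathbf 1_{\Delta_l}(x),\qquad\sqrt{2L}\sin(2\pi jx)\mathbf 1_{\Delta_l}(x).$$
Denote this orthonormal family by $(\varphi_\alpha)$. For an index $\alpha$ belonging to $(l,j)$, put
$$w_\alpha=1-(j/W)^s,\qquad r_\alpha=\frac{\sigma_l\bar\sigma w_\alpha}T,\qquad \gamma_\alpha^2=\frac{r_\alpha}{1-w_\alpha}.$$
A Riemann sum gives $\sum_\alpha r_\alpha=(1+O(\eta))R$.

Let $\theta_\alpha/\gamma_\alpha$ be i.i.d. with a compactly supported $C^1$ density of mean 0, variance 1 and Fisher information at most $1+\eta$. A smoothly truncated and rescaled normal density will do.

Choose a smooth function $\chi$, with $0\le\chi\le1$, that vanishes near the endpoints of each $\Delta_l$ and equals 1 outside a fraction $\eta^{s+1}$ of each $\Delta_l$. Set
$$U=\sum_\alpha\theta_\alpha\varphi_\alpha,\qquad f_\theta=f_0+\chi U.$$

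**The prior concentrates on $\mathcal F$.** For fixed $\eta$ we have $\|U\|_\infty=O(WT^{-1/2})\to0$. So $b\le f_\theta\le B$ for large $T$.

Take derivatives of $U$ within each $\Delta_l$. All frequencies are at least $\eta W$, so Leibniz's rule gives $\|(\chi U)^{(s)}\|\le(1+o(1))\|U^{(s)}\|$. By (7),
$$E\|U^{(s)}\|^2=\sum_\alpha(2\pi j)^{2s}\gamma_\alpha^2\longrightarrow Q\,\frac{\int_\eta^1t^s(1-t^s)\,dt}{\int_0^1t^s(1-t^s)\,dt}<Q.$$
The variable $\|U^{(s)}\|^2$ is a sum of $O(W)$ independent terms of size $O(1/W)$. Hoeffding's inequality gives
$$P(f_\theta\notin\mathcal F)\le e^{-c(\eta)W}.\tag{8}$$

**The information bound.** Fix $\theta$ and the covariates. Write $p=\delta f_\theta$, $\lambda(x)=-\log(1-p(x))$, and
$$z(x)=\big(r_\alpha\,\partial\lambda(x)/\partial\theta_\alpha\big)_\alpha,\qquad K=\sum_\alpha r_\alpha w_\alpha .$$
Vectors $z(x)$ from different intervals are orthogonal. Since $\cos^2+\sin^2=1$,
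$$|z(x)|^2\le\frac{\delta^2\sigma_l^2}{(1-p(x))^2}\,\frac KT\qquad(x\in\Delta_l).$$

Consider a pool with $k_l$ members and load $a_l$ in $\Delta_l$. Let $z_l$ be the sum of $z$ over those members, and let $\underline p_l=\inf_{\Delta_l}p$. Section 4.1 and the inequality $v\le v_{k_l}$ give
$$|z_l|^2\le(1+O(\eta))\frac KT\,\frac{k_l^2\,v(\underline p_l)}{(1-\underline p_l)^2}\le(1+O(\eta))\frac KT\,(e^{a_l}-1).$$
The diagonal entries of this pool's information matrix for $\theta$, weighted by $r_\alpha^2$, therefore sum to
$$\frac{\sum_l|z_l|^2}{e^{\sum_la_l}-1}\le(1+O(\eta))\frac KT.$$
Here we used $\sum_l(e^{a_l}-1)\le e^{\sum_la_l}-1$.

Let $\bar{\mathcal I}_\alpha$ be the design's information about $\theta_\alpha$, averaged over the prior and the covariates. The last bound holds for every pool, so Theorem 1 yields
$$\sum_\alpha r_\alpha^2\,\bar{\mathcal I}_\alpha\le(1+O(\eta))\sum_\alpha r_\alpha w_\alpha.\tag{9}$$

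**The risk.** Put $\hat\theta_\alpha=\langle\hat f-f_0,\varphi_\alpha\rangle$. The van Trees inequality [8] bounds the Bayes risk below by the reciprocal of the average information plus the prior information. Together with $1/x\ge2r-r^2x$, it gives
$$E(\hat\theta_\alpha-\theta_\alpha)^2\ge\frac1{\bar{\mathcal I}_\alpha+(1+\eta)\gamma_\alpha^{-2}}\ge2r_\alpha-r_\alpha^2\bar{\mathcal I}_\alpha-(1+\eta)r_\alpha(1-w_\alpha).$$
Sum over $\alpha$, and use (9) and Bessel's inequality:
$$E\|\hat f-f_0-U\|^2\ge(1-O(\eta))R.$$

The function $EU(x)^2$ is constant on each $\Delta_l$, and $\gamma_\alpha^2\le\eta^{-s}r_\alpha$. Hence $E\|(1-\chi)U\|^2\le\eta\sum_\alpha r_\alpha$. By the triangle inequality,
$$E\|\hat f-f_\theta\|^2\ge(1-O(\sqrt\eta))R.$$
By (8), parameters outside $\mathcal F$ contribute $o(R)$. Also $\|f_\theta-f_0\|_\infty\to0$ uniformly, so $R_T(f_\theta)\sim R_T(f_0)$. Letting $\eta\to0$ proves the lower bound and its local form.

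### 4.3 Upper bound

**A scalar estimator.** Suppose we test $n$ disjoint pools of size $k$, where $k\delta\asymp1$ and the prevalence is $\delta y$ with $y\in[b,B]$. Let $\bar Z$ be the fraction of negative pools. Let $\hat y$ minimize $|G_k(\hat y)-\bar Z|$ over $[b/2,(1+B)/2]$. By Section 4.1,
$$\hat y-y=\frac{\bar Z-G_k(y)}{G_k'(y)}+O\big(\{\bar Z-G_k(y)\}^2\big).$$
Therefore, uniformly,
$$E\hat y-y=O(1/n),\qquad\operatorname{Var}\hat y=\frac{v_k(\delta y)}{\delta^2n}+O(n^{-3/2}).\tag{10}$$

**The design.** Divide $[0,1]$ into $M=\lceil\sqrt T\rceil$ equal cells, and condition on the cell containing each $X_i$. The statuses in cell $l$ are then i.i.d. with mean $\delta y_l$, where $y_l=E\{f(X)\mid X\in\text{cell }l\}$.

*Round 1.* In each cell, test $\lceil T^{1/4}\rceil$ pools of size $\lceil1/\delta\rceil$. Let $\tilde y_l$ be the scalar estimate, clipped to $[b,B]$, and put $\tilde\sigma_l=\sigma(\tilde y_l)$. This round uses $T_1=O(T^{3/4})$ tests. By Hoeffding's inequality, $\max_l|\tilde y_l-y_l|\le T^{-1/16}$ except with probability $2Me^{-cT^{1/8}}$.

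*Round 2.* In cell $l$, test
$$n_l=\Big\lfloor(T-T_1)\,\tilde\sigma_l\Big/\sum_{l'}\tilde\sigma_{l'}\Big\rfloor\asymp\sqrt T$$
new pools, of the size $k$ that minimizes $v_k(\delta\tilde y_l)$. Let $\hat y_l$ be the scalar estimate from these pools.

Each cell needs $O(\sqrt T/\delta)$ specimens. For large $C_0$, Chernoff's bound shows that all cells have enough, except with probability $Me^{-c\sqrt T}$. In the exceptional case output $b$.

The final estimator will be clipped to $[b,B]$, so both exceptional events are negligible. From now on, condition also on a successful first round.

**Smoothing.** Let $\hat F$ be the step function with values $\hat y_l$. Use (7) with $V=(M^{-1}\sum_l\tilde\sigma_l)^2/T$. Then $R\sim R_T(f)$ uniformly on $\mathcal F$.

Let $c_j(\cdot)$ denote the $j$th Fourier coefficient. Before clipping, define $\hat f$ by $c_j(\hat f)=w_jc_j(\hat F)$, where
$$w_j=1\ \text{ if }|j|\le\log T,\qquad w_j=(1-|j/W|^s)_+\ \text{ otherwise}.$$

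The $\hat y_l$ are conditionally independent. By (10),
$$\operatorname{Var}c_j(\hat F)\le M^{-2}\sum_l\operatorname{Var}\hat y_l=(1+o(1))V.$$
So the integrated variance is at most $(1+o(1))\,2WV\int_0^1(1-t^s)^2dt$.

Each $y_l$ is a value of $f$ in its cell. Hence
$$\|E\hat F-f\|\le\|f'\|/M+O(T^{-1/2})=o(\sqrt R).$$
Since $f_0\in H^s$ is fixed,
$$\sum_j(1-w_j)^2|c_j(f)|^2\le\sum_{|j|>\log T}|j/W|^{2s}|c_j(f)|^2\le\frac{Q+o(1)}{(2\pi W)^{2s}}.$$
By (7), the integrated variance and squared bias sum to at most $(1+o(1))R$. ∎

## 5. Proof of Theorem 4

### Upper bounds

For unrestricted designs, apply Theorem 3 with $\lfloor\min(T,N\delta/C_0)\rfloor$ tests.

For blind designs, take $\lfloor cn/\delta\rfloor$ individuals, with $c$ small. Divide them into batches of size at most $\lceil1/\delta\rceil$, using at most $cn+1$ batches. Test the unclassified part of a batch. If it is positive, find one positive individual by bisection, remove that individual, and repeat.

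This costs one test per batch and $O(\log(2/\delta))$ tests per positive. Except with probability $e^{-c'n}$, there are at most $2cn$ positives, and all these individuals are classified within $T$ tests. Now simulate the procedure of Theorem 3 on them, with a budget of order $n$. If the tests run out first, output $b$.

### Lower bounds

We use the following result [16, Theorem 2.5]. Suppose $f_0,\dots,f_K$, with $K\ge2$, are $2\Delta$-separated and $\mathrm{KL}(P_{f_j}\|P_{f_0})\le\frac1{10}\log K$. Then the minimax squared risk is at least $c\Delta^2$.

It suffices to show that, whenever $f\in\mathcal F$ and $\int f\varrho=f_0$,
$$\mathrm{KL}(P_f\|P_{f_0})\le Cn\|f-f_0\|_\infty^2.\tag{11}$$
To see this, take a nonzero smooth $\psi$ supported in $(0,1)$ with $\int\psi=0$. Put $m=\lceil n^{1/(2s+1)}\rceil$. For $\omega\in\{0,1\}^m$ set
$$u_\omega(x)=\kappa m^{-s}\sum_{j=0}^{m-1}\omega_j\psi(mx-j),\qquad f_\omega=f_0+u_\omega-\int u_\omega\varrho .$$
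The Varshamov–Gilbert lemma supplies the zero word and at least $2^{m/8}$ other words, at mutual Hamming distance at least $m/8$. For small $\kappa$, the corresponding functions lie in $\mathcal F$ and are $cm^{-s}$-separated. By (11), they satisfy the divergence condition.

The complete data $(X,Y)$ satisfy (11) with $N\delta$ in place of $n$, because the Bernoulli divergence obeys $\mathrm{kl}(p\|p')\le(p-p')^2/\{p'(1-p')\}$. Together with the lower bound of Theorem 3, this settles unrestricted designs.

It remains to prove (11) for blind designs with $T/\log(2/\delta)$ in place of $n$. We use the tensorization argument for strong data processing, as in [9].

Fix the seed and let $Z$ be the test results. Then $Z$ is a function of $Y$ and takes at most $2^T$ values. Under both $f$ and $f_0$, the $Y_i$ are i.i.d. with mean $\bar p=\delta f_0$. Under $f_0$, they are also independent of $X$. Write $I$ for mutual information under $f$. Then
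$$\mathrm{KL}(P_f\|P_{f_0})=I(X;Z)=\sum_iI(X_i;Z,X_{<i})\le\sum_iI(X_i;Z,Y_{<i}).$$
The inequality holds because $X_{<i}$ is independent of $(X_i,Z)$ given $Y_{<i}$.

Let $r_i=P(Y_i=1\mid Z,Y_{<i})$. Given $(Z,Y_{<i})$, the density of $X_i$ is
$$\varrho(x)\Big\{1+\frac{(r_i-\bar p)(\delta f(x)-\bar p)}{\bar p(1-\bar p)}\Big\}.$$
Bounding divergence by $\chi^2$ gives
$$I(X_i;Z,Y_{<i})\le C\|f-f_0\|_\infty^2\,E(r_i-\bar p)^2 .$$

The second derivative of $t\mapsto\mathrm{kl}(t\|\bar p)$ is at least $1/t$. Taylor's formula therefore gives
$$\mathrm{kl}(r\|\bar p)\ge(r-\bar p)^2\int_0^1\frac{1-u}{\bar p+u}\,du\ge\frac{(r-\bar p)^2}2\log\Big(1+\frac1{2\bar p}\Big).$$
Finally, $\sum_iE\,\mathrm{kl}(r_i\|\bar p)=I(Y;Z)\le T\log2$. Combining these bounds proves (11). ∎

## 6. Proof of Theorem 5

Put $L=\log(1/\eta)$ and fix $\gamma>0$.

**Lower bound.** Let $\bar d=3D/2$, and choose $\lambda$ with $N(1-e^{-\lambda})=\bar d$. Under $P_t$, let the statuses be i.i.d. with load $t\lambda$. Put $h=(1+\gamma)\varepsilon$.

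By Chernoff's bound and the hypotheses, under $P_{1\pm h}$ we have $d=\bar d(1\pm h+o(\varepsilon))$ with probability at least $1-\eta$. Comparing $\hat d$ with $\bar d$ therefore distinguishes these two laws, with errors summing to at most $4\eta$.

Let $\ell(t)$ be the refined log-likelihood (3) under $P_t$. Theorem 1, applied to $\mathcal I^*$, gives
$$E_1\ell'(1)^2=-E_1\ell''(1)\le c_*T.$$
The third $t$-derivative of $\log(1-e^{-ta})$ is bounded uniformly in $a>0$ and $t\in[\frac12,\frac32]$. There are at most $T$ blocks, so $|\ell'''|\le CT$ on this interval.

The sum of the two testing errors is at least $E_1\min_\pm e^{\ell(1\pm h)-\ell(1)}$. Jensen's inequality and Taylor's formula now give
$$\log\frac1{4\eta}\le E_1\max_\pm\{\ell(1)-\ell(1\pm h)\}\le h\sqrt{c_*T}+\Big(\frac{c_*}2+Ch\Big)h^2T.$$
Since $L\to\infty$, it follows that $T\ge(2/c_*-o(1))L/h^2$.

**Upper bound.** A pool that includes each individual independently with probability $1-e^{-x}$ is negative with probability $e^{-xd}$. From independent pools of this kind, estimate $d$ by $-x^{-1}\log\bar Z$, where $\bar Z$ is the negative fraction. Clip the estimate to $[D,2D]$.

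First use $\lceil L/\varepsilon\rceil$ pools with $x=1/D$. By Hoeffding's inequality, this gives $\tilde d=d(1+O(\sqrt\varepsilon))$ except with probability $2\eta^2$.

Then use $m=\lceil2(1+\gamma)L/(c_*\varepsilon^2)\rceil$ pools with $x=a_*/\tilde d$. A relative error above $\varepsilon$ requires $\bar Z$ to deviate from its mean by at least $(1-o(1))\varepsilon a_*e^{-a_*}$. By Bernstein's inequality, this has probability at most
$$2\exp\{-(1-o(1))\,m\varepsilon^2c_*/2\}=o(\eta).$$
Letting $\gamma\to0$ in both bounds completes the proof. ∎

## 7. Proof of Theorem 6

**(a)** The case $\mathrm{Sp}=1$ is Theorem 1. Otherwise, represent false positives by adding to each pool a new dummy individual of known load $-\log\mathrm{Sp}$. No dummy is used twice.

Apply Steps 1 and 2 of Section 3, and restrict the matrices to the real individuals. Each primary block contains exactly one dummy, so its matrix is the information of one imperfect test. Secondary blocks contain no dummy.

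It remains to replace (6). Put $\tilde g(x)=x^2/(\frac{10}9e^x-1)$. For each $a>0$ we need an integer $k\ge1$ with
$$g(a)\le2(1-e^{-a})\,\tilde g(ka).$$

If $a\ge1.1$, take $k=1$. With $z=e^a>3$, the inequality becomes $\frac89z^2-3z+2\ge0$, which is true.

If $a<1.1$, choose $ka\in[1.1,2.2]$. By (1), it suffices to have $\tilde g\ge\frac12$ on this interval. This is equivalent to $e^{-x}(1+2x^2)\ge\frac{10}9$. The left side increases and then decreases on the interval, and it exceeds $1.13$ at both endpoints.

**(b)** We reuse a negative pool, a device that Gastwirth and Johnson [7] proposed for quality control. Scale all loads by $t$, and consider the information about $t$ at $t=1$.

A pool of load $a$ tests positive with probability $\pi(a)=\mathrm{Se}-(\mathrm{Se}+\mathrm{Sp}-1)e^{-a}$. Its information is $a^2\psi(a)$, where $\psi=(\pi')^2/\{\pi(1-\pi)\}$. This tends to zero as $a\to0$ and as $a\to\infty$, so it has a maximum $c>0$ at some $a_0$. Two disjoint pools give at most $2c$.

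Test a pool of load $a_0$. If the result is positive, test a new pool of load $a_0$.

If the result is negative, the first pool is truly negative with conditional probability $e^{-u(ta_0)}$, where
$$u(a)=\log\{1+r(e^a-1)\},\qquad r=(1-\mathrm{Se})/\mathrm{Sp}\in(0,1).$$
The function $u$ is strictly convex, with $u(0)=0$ and $u(a)<a$. Test the first pool again, together with new specimens of load $a_0-u(a_0)$.

Conditionally, this second test has effective load $u(ta_0)+t\{a_0-u(a_0)\}$. At $t=1$ this equals $a_0$, and its derivative is
$$a_0+\{a_0u'(a_0)-u(a_0)\}>a_0.$$
Its conditional information therefore exceeds $c$. By the chain rule for Fisher information, the total exceeds $2c$.

As the prevalence tends to zero, integer pool sizes approximate these loads arbitrarily well, so the strict inequality persists. ∎

## 8. What remains open

When $N\delta<C_0T$, and for blind designs, we have determined the order of the minimax risk but not its constant. With false negatives, the lower bounds in Theorems 3–5 remain valid, because a randomized design can simulate the errors. The exact optimum in that case is open, and Theorem 6(b) shows that disjoint pools do not maximize the information.
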